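\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,mdframed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\dist}{distortion}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Tight Metric-Distortion Bounds under Top Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the metric distortion of deterministic voting rules when each voter ranks only her $k$ favorite candidates out of $m$. The optimal distortion was known to lie between $2m/k-1$ and $6m/k+1$, and had been determined only for $k\le2$ and for complete rankings. Our contribution has three parts. First, we show that it is exactly $2m/k-1$ whenever $k\le m/\varphi^2\approx0.382m$, where $\varphi$ is the golden ratio, and that for $k\ge2$ this formula fails for every larger $k$. Second, for larger $k$ we prove the upper bound $\max\{1+2\sqrt{3-k/m},\,3.9312\}$. We give asymptotically matching lower bounds when $k/m$ tends to a point of $[1/2,3/4]$ or $[0.853,1)$. In the two remaining intervals our bounds differ by less than $0.05$ in the limit. Finally, we show that the distortion is at least $3.4$ even if only the order of each voter's last two candidates is hidden. This disproves a conjecture of Anagnostides, Fotakis, and Patsilinakos.
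\end{abstract}

\section{Introduction}

A voting rule usually sees the order in which voters place the candidates, but not the strength of their preferences. \emph{Distortion}~\cite{PR06} measures the welfare lost as a result. In the metric framework of Anshelevich et al.~\cite{ABP15}, voters and candidates are points of an unknown metric space, voters prefer closer candidates, and the aim is to elect a candidate of small total distance to the voters. With complete rankings the best approximation factor of a deterministic rule is $3$~\cite{ABP15,GHS20}.

Many ballots, however, have room for only a few names. Let $D(m,k)$ be the optimal distortion of a deterministic mechanism that receives the $k$-top preferences of each voter over $m\ge2$ candidates. Kempe~\cite{Kem20b} proved that $D(m,k)\ge2m/k-1$. Anagnostides, Fotakis, and Patsilinakos~\cite{AFP22} proved that $D(m,k)\le6m/k+1$, and stated a conjecture that would give $4m/k-1$. Recently Sun and Zhu~\cite{SZ26} determined $D(m,2)$. To our knowledge, nothing better was known for $3\le k\le m-2$ beyond what these bounds imply.

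\subsection{Contributions \& Techniques}

This work addresses the following question.
\begin{quote}
\textit{What is the best distortion that can be guaranteed with ballots of length $k$?}
\end{quote}
Let $\varphi=(1+\sqrt5)/2$, and let $\psi\approx1.4656$ be the real root of $\psi^3=\psi^2+1$. Define the continuous, nonincreasing function
\[
F(\gamma)=\begin{cases}
2/\gamma-1, & 0<\gamma\le\varphi^{-2}\approx0.382,\\
1+2\sqrt{3-\gamma}, & \varphi^{-2}\le\gamma\le3-\psi^2\approx0.852,\\
1+2\psi\approx3.931, & 3-\psi^2\le\gamma\le1.
\end{cases}
\]

\begin{theorem}\label{thm:upper}
For all $1\le k\le m$ there is a deterministic polynomial-time mechanism that uses only the $k$-top preferences and has distortion at most $F(k/m)$.
\end{theorem}

On its first branch this bound equals Kempe's lower bound. We also show that the branch ends at exactly the right place.

\begin{theorem}\label{thm:exact}
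$D(m,k)=2m/k-1$ if and only if $k=1$ or $k\le m/\varphi^2$.
\end{theorem}

For longer ballots we construct new hard instances.

\begin{theorem}\label{thm:limit}
Let $m\to\infty$ and $k/m\to\gamma\in(\varphi^{-2},1)$. If $\gamma\in[1/2,3/4]\cup[3-\psi^2,1)$, then $D(m,k)\to F(\gamma)$. For every other $\gamma$ we have $\liminf D(m,k)>F(\gamma)-0.05$.
\end{theorem}

For example, ranking half of the candidates gives limiting distortion $1+\sqrt{10}\approx4.162$, where the previous bounds were $3$ and $13$. Ranking $99\%$ of them gives $1+2\psi$, and so is asymptotically no better than ranking $86\%$. We do not determine the limit for $\gamma\in(\varphi^{-2},1/2)\cup(3/4,3-\psi^2)$. However, if elections are classified by the largest fraction of ballots on which one candidate appears, then $F$ is the exact answer over the whole range (Proposition~\ref{prop:share}). Our lower bounds also refute the conjecture of~\cite{AFP22} and a conjecture of~\cite{SZ26} (Section~\ref{sec:conj}).

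The upper bounds rest on one observation. Cap the distance of every candidate from the optimal one at the $(k+1)$-st smallest such distance. A voter who omits a candidate below the cap must list one at or above it, which forces her away from the optimum. As a result, a voter who lists neither of two candidates can be charged as if she had ranked them in whichever order we wish (Lemma~\ref{lem:cap}). This lets us adapt arguments designed for complete weighted tournaments.

\subsection{Related Work}

The plurality rule gives $D(m,1)=2m-1$~\cite{ABP15,Kem20b}. Sun and Zhu~\cite{SZ26} showed that $D(4,2)=1+2\sqrt2$, $D(5,2)=\sqrt{17}$, and $D(m,2)=m-1$ for $m\ge6$. Their reduction to a finite family of metrics is specific to $k\le2$. They also use the fact that a ballot cannot contain a given candidate together with $k$ others, which is the zero-one case of Lemma~\ref{lem:cap}(b).

Our mechanisms descend from tournament rules for complete rankings. The first adapts the weighted uncovered set of Munagala and Wang~\cite{MW19}, which has distortion $2+\sqrt5$. Thresholded comparison graphs were already applied to top preferences in~\cite{Kem20b,AFP22}. The second adapts the unblanketed set of Charikar, Ramakrishnan, Tan, and Wang~\cite{CRTW25}, which has distortion $1+2\psi$. We owe to that work the form of our certificates, the constant $\psi$, the idea of following a cycle of failed comparisons, and the use of half-integral metrics in lower bounds. In a complete tournament the two weights on a pair of candidates sum to one. This fails for truncated ballots, and our existence proof compensates with a second pair of thresholds. Lin and Wang~\cite{LW26} improved the bound for complete tournaments to $1+2\sqrt2$; Theorem~\ref{thm:limit} shows that this improvement cannot extend to truncated ballots. Throughout, we use the biased metrics of Charikar and Ramakrishnan~\cite{CR22}.

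\paragraph{Broader Context.} Kizilkaya and Kempe~\cite{KK22} gave a simple rule with distortion $3$ for complete rankings. Randomized rules with top preferences are studied in~\cite{GAX17,Kem20b}, and top preferences without the metric assumption in~\cite{BHLS22}.

\section{Preliminaries}

An election has a finite set $V$ of voters and a set $C$ of $m$ candidates. Each voter submits an ordered list of $k$ candidates. We write $a\succ_i b$ if $a\ne b$, voter $i$ lists $a$, and she either omits $b$ or lists it after $a$. We write $a\succeq_i b$ if $b\succ_i a$ fails. Thus $\succeq_i$ is a complete, transitive relation in which the omitted candidates are tied for last place.

A pseudometric $d$ on $V\cup C$ is \emph{consistent} if $a\succ_i b$ implies $d(i,a)\le d(i,b)$. The \emph{social cost} of $a$ is $\SC(a)=\sum_i d(i,a)$, and $\dist(a)$ is the supremum of $\SC(a)/\min_c\SC(c)$ over consistent $d$, with $0/0=1$. A mechanism may elect the candidate of least distortion in each election~\cite{GKM17,AFP22}. Hence $D(m,k)$ is the supremum over elections of $\min_a\dist(a)$.

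Probabilities and expectations refer to a uniformly random voter $i$, and we often omit the subscript. Let
\[
\alpha_a=\Pr[i\text{ lists }a],\qquad q(a,b)=\Pr[a\succ_i b].
\]
Since $\sum_a\alpha_a=k$, some candidate has $\alpha_a\ge k/m$. Finally, write $a\rhd_i b$ if $i$ lists $a$ and $a\succeq_i b$, and let $\bar q(a,b)=\Pr[a\rhd_i b]$. So $\bar q(a,b)=q(a,b)$ for $a\ne b$, while $\bar q(a,a)=\alpha_a$ and $q(a,a)=0$.

\section{Upper Bounds under Top Preferences}

To compare a winner $w$ with another candidate $o$, fix a consistent $d$. If $d(w,o)=0$ the two have the same social cost, so we may rescale to have $d(w,o)=1$. Put
\[
x_c=d(c,o),\qquad \delta_i=2d(i,o),\qquad g_i=d(i,w)-d(i,o)\le1.
\]
Then $\SC(w)\le(1+2\lambda)\SC(o)$ is equivalent to $\E[\lambda\delta-g]\ge0$.

Let $t$ be the $(k+1)$-st smallest of the numbers $x_c$, counted with multiplicity ($t=\infty$ if $k=m$). Define $\tau=\min\{t,1\}$ and $h(c)=\min\{x_c,\tau\}$. Note that $h(o)=0$ and $h(w)=\tau$.

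\begin{lemma}\label{lem:cap}
For every voter $i$ and all candidates $a,b$:
\begin{enumerate}
\item[(a)] if $a\succeq_i b$, then $\delta_i\ge h(a)-h(b)$;
\item[(b)] if $w\rhd_i b$, then $\delta_i\ge1-h(b)$ and $g_i\le h(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d(i,c)\le d(i,c')$, then $x_c\le d(i,o)+d(i,c')\le2d(i,o)+x_{c'}$. That is,
\begin{equation}\label{eq:basic}
d(i,c)\le d(i,c')\implies\delta_i\ge x_c-x_{c'}.
\end{equation}

For (a) we may assume that $h(a)>h(b)$, so $h(b)=x_b<t$. If $i$ lists $b$, then $a\succ_i b$, and \eqref{eq:basic} gives the claim. Suppose she omits $b$. At most $k$ candidates $c$ have $x_c<t$, and $b$ is one of them. So she lists some $c$ with $x_c\ge t$, and \eqref{eq:basic} gives $\delta_i\ge t-x_b\ge h(a)-h(b)$.

For (b), we first find $c$ with $d(i,w)\le d(i,c)$ and $x_c\le h(b)$. If $h(b)=x_b$ take $c=b$, and if $h(b)=1$ take $c=w$. Otherwise $h(b)=t$. At least $k+1$ candidates have $x_c\le t$, so $i$ omits one of them, and we take that one. Now \eqref{eq:basic} gives $\delta_i\ge1-x_c$, and $g_i\le d(i,c)-d(i,o)\le x_c$.
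\end{proof}

\subsection{Short Ballots}

Our first mechanism counts, for each candidate, the comparisons in which it receives at least a $\theta$ fraction of all the votes.

\begin{mdframed}
\textsc{ThresholdCopeland} Mechanism\\
\textbf{Input}: The $k$-top preferences and a threshold $\theta$ with $0<\theta\le\max_a\alpha_a$\\
\textbf{Output}: Winner $w\in C$
\begin{enumerate}
\item For each $a\in C$ let $N(a)=\{b:q(a,b)\ge\theta\}$.
\item Among the candidates with $\alpha_w\ge\theta$, \textbf{return} one that maximizes $|N(w)|$.
\end{enumerate}
\end{mdframed}

\begin{claim}\label{claim:y}
For every $o\ne w$ there is a candidate $y$ with $\bar q(w,y)\ge\theta\ge q(o,y)$.
\end{claim}

\begin{proof}
If $q(o,w)<\theta$, take $y=w$. Otherwise $\alpha_o\ge\theta$, so $|N(o)|\le|N(w)|$. Since $w\in N(o)\setminus N(w)$, there is some $y\in N(w)\setminus N(o)$.
\end{proof}

\begin{theorem}\label{thm:short}
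If $\theta\le\varphi^{-2}$, the winner of \textsc{ThresholdCopeland} has distortion at most $2/\theta-1$.
\end{theorem}

\begin{proof}
Fix $o\ne w$, take $y$ from Claim~\ref{claim:y}, and let $s=h(y)$. The indicators $X=\one[y\succeq o]$ and $Y=\one[w\rhd y]$ satisfy $\E X\ge1-\theta$ and $\E Y\ge\theta$. If $X=Y=1$, then $w\rhd o$ and so $\delta\ge1$. Hence Lemma~\ref{lem:cap} gives, for every voter,
\[
\delta\ge sX+(1-s)Y,\qquad g\le1-(1-s)Y.
\]
With $\lambda=1/\theta-1$ we obtain
\[
\E[\lambda\delta-g]\ge\lambda s(1-\theta)+(1+\lambda)(1-s)\theta-1=s\left(\frac{(1-\theta)^2}{\theta}-1\right).
\]
This is nonnegative because $\theta\le\varphi^{-2}=(3-\sqrt5)/2$.
\end{proof}

\subsection{Long Ballots}\label{sec:long}

Fix $\lambda\in[\psi,\varphi]$ and put
\begin{equation}\label{eq:params}
\theta=\frac1{1+\lambda},\qquad\beta=2-\lambda,\qquad\eta=1+\lambda-\lambda^2,\qquad\epsilon(\rho)=1-\lambda(1-\rho).
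\end{equation}
Direct calculation gives $\epsilon(\beta)=\eta$, $\epsilon(\theta)=\beta-\theta$, and $\beta+\eta=3-\lambda^2$. Also $\theta\le\beta$, because $\lambda\le\varphi$. For $\rho\in\{\theta,\beta\}$ we have
\begin{equation}\label{eq:ineqs}
0\le\epsilon(\rho)\le\rho,\qquad\lambda\rho\ge1-\rho,\qquad\lambda(1-\epsilon(\rho))\ge\lambda^2(\lambda-1)\ge1,
\end{equation}
where the last step uses $\lambda\ge\psi$. We will also need
\begin{equation}\label{eq:room}
\beta+\eta\le1-(\beta-\theta).
\end{equation}
This is equivalent to $\lambda^2+\lambda^2/(1+\lambda)\ge3$. The left side increases with $\lambda$, and at $\lambda=\psi$ it exceeds $3$ by $(3/\psi-2)/(1+\psi)>0$.

\begin{definition}
Let $w\ne o$. A \emph{certificate for $w$ against $o$} consists of a number $\rho\in\{\theta,\beta\}$ and two candidates $u,y$, not necessarily distinct from each other or from $w$ and $o$, such that
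\begin{enumerate}
\item[(C1)] $\alpha_w\ge\beta$ and $\alpha_o\le1-(\beta-\rho)$;
\item[(C2)] $q(w,u)\ge\epsilon(\rho)\ge q(o,u)$;
\item[(C3)] $\bar q(w,y)\ge\rho\ge q(u,y)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
If $w$ has a certificate against $o$, then $\SC(w)\le(1+2\lambda)\SC(o)$ in every consistent metric.
\end{lemma}

\begin{proof}
Write $\epsilon=\epsilon(\rho)$, $s=h(u)$ and $s'=\max\{h(y),s\}$, so $0\le s\le s'\le\tau\le1$. Define
\[
A=s,\quad B=s'-s,\quad G=1-s',\quad Z=1-\tau,\quad\mu=\min\{A,G\},\quad\nu=\max\{\mu-Z,0\}.
\]
Then $A+B+G=1$, $\nu\le A$, and $\nu\le G-Z$. Conditions (C1)--(C3) give the following lower bounds on the means of six indicators.
\[
\begin{array}{lll}
X_0=\one[o\text{ omitted}]:\ \beta-\rho, & X_1=\one[u\succeq o]:\ 1-\epsilon, & X_2=\one[y\succeq u]:\ 1-\rho,\\[2pt]
X_3=\one[w\rhd y]:\ \rho, & X_4=\one[w\succ u]:\ \epsilon, & X_5=\one[w\text{ listed}]:\ \beta.
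\end{array}
\]
We compare $g$ and $\delta$, voter by voter, with
\begin{align*}
g^*&=A+B(1-X_4)+(G-Z)(1-X_3)+Z(1-X_5),\\
\delta^*&=AX_1+BX_2+(G-\mu)X_3+\mu X_4.
\end{align*}

\emph{Step 1: $g\le g^*$.} By Lemma~\ref{lem:cap}(b), we have $g\le A$ if $X_4=1$, $g\le A+B$ if $X_3=1$, and $g\le\tau=A+B+G-Z$ if $X_5=1$. The first of these conditions that holds gives $g\le g^*$. If none holds, then $g^*=1$.

\emph{Step 2: $\delta\ge\delta^*$.} We apply Lemma~\ref{lem:cap} in four cases.
\begin{itemize}
\item If $X_4=X_1=1$, then $w\succ o$, so $\delta\ge1\ge\delta^*$.
\item If $X_4=1$ and $X_1=0$, then $\delta\ge B+G\ge\delta^*$.
\item If $X_4=0$ and $BX_2=0$, then $\delta\ge\max\{AX_1,GX_3\}\ge\delta^*$, since $A+G-\mu=\max\{A,G\}$.
\item Suppose $X_4=0$ and $BX_2>0$. Then $s'=h(y)>h(u)$, so $u\ne w$. We have $X_3=0$, since $w\rhd y\succeq u$ would give $w\succ u$. Thus $\delta^*=AX_1+B$. From $y\succeq u$ we get $\delta\ge B$. If also $X_1=1$, then $y\succeq o$ and $\delta\ge A+B$.
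\end{itemize}

\emph{Step 3: $\lambda\delta-g\ge\lambda\delta^*-g^*+\nu X_0$.} By Steps 1 and 2, only voters who omit $o$ need attention. If such a voter lists $w$, then $g\le0$, so $g^*-g\ge A\ge\nu$. If she omits $w$, then $X_3=X_4=0$ and $\delta^*\le A+B$. She also has $w\succeq o$, so $\delta\ge\tau$. Hence $\delta-\delta^*\ge G-Z\ge\nu$.

\emph{Step 4: averaging.} The right side of Step 3 is affine in the indicators, with nonnegative coefficients. Substituting the six lower bounds and regrouping gives
\begin{align*}
\E[\lambda\delta-g]\ge{}&(A-\mu)\bigl[\lambda(1-\epsilon)-1\bigr]+B\bigl[\lambda(1-\rho)-(1-\epsilon)\bigr]\\
&+(G-\mu)\bigl[\lambda\rho-(1-\rho)\bigr]+(\beta-\rho)(Z+\nu-\mu).
\end{align*}
The second term is zero. The others are nonnegative by \eqref{eq:ineqs} and the definition of $\nu$.
\end{proof}

\begin{mdframed}
\textsc{CertifiedWinner} Mechanism\\
\textbf{Input}: The $k$-top preferences and $\lambda\in[\psi,\varphi]$ with $\max_a\alpha_a\ge3-\lambda^2$\\
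\textbf{Output}: Winner $w\in C$
\begin{enumerate}
\item For every pair $w\ne o$, search over all $(\rho,u,y)$ for a certificate for $w$ against $o$.
\item \textbf{Return} a candidate that has a certificate against every other candidate.
\end{enumerate}
\end{mdframed}

\begin{theorem}\label{thm:long}
\textsc{CertifiedWinner} always finds a winner, and this winner has distortion at most $1+2\lambda$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cert}, only existence needs proof. Suppose that every $w$ has some $f(w)\ne w$ against which it has no certificate. The \emph{walk from $y$} is the sequence $w_0=y$, $w_{\ell+1}=f(w_\ell)$. We first prove the following statement.
\begin{quote}
$(*)$ Let $\rho\in\{\theta,\beta\}$ and $\alpha_y\ge\rho+\epsilon(\rho)$. If $\rho=\theta$, assume also that $\beta\le\alpha_{w_\ell}\le\beta+\eta$ for all $\ell$. Then $q(w_\ell,y)>\rho$ for all $\ell\ge1$.
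\end{quote}
Suppose not. Let $j\ge1$ be the first index with $q(w_j,y)\le\rho$, and put $u=w_j$ and $\epsilon=\epsilon(\rho)$. Then $\bar q(w_\ell,y)\ge\rho$ for all $0\le\ell<j$.

Some $\ell<j$ has $q(w_\ell,u)\ge\epsilon$. Indeed, if $u\ne y$, every voter who lists $y$ has $y\succ u$ or $u\succ y$, so $q(w_0,u)\ge\alpha_y-\rho\ge\epsilon$. If $u=y$, then $j\ge2$ and $q(w_1,u)>\rho\ge\epsilon$.

Take the largest such $\ell<j$. Since $q(w_j,u)=0$, we have $q(w_{\ell+1},u)\le\epsilon$. So (C2) and (C3) hold for $w=w_\ell$ and $o=w_{\ell+1}$. For $\rho=\beta$, condition (C1) follows from $\alpha_{w_\ell}\ge\bar q(w_\ell,y)\ge\beta$. For $\rho=\theta$, it follows from the extra assumption and \eqref{eq:room}. Thus $w_\ell$ has a certificate against $f(w_\ell)$, a contradiction. This proves $(*)$.

Now take $z$ with $\alpha_z\ge3-\lambda^2=\beta+\eta$. By $(*)$ with $\rho=\beta$, every candidate on the walk from $z$ is listed by at least a $\beta$ fraction of the voters. This walk eventually enters a cycle $K$. If some $y\in K$ has $\alpha_y\ge\beta+\eta$, apply $(*)$ to it with $\rho=\beta$. Otherwise apply $(*)$ to any $y\in K$ with $\rho=\theta$, which is allowed because $\theta+\epsilon(\theta)=\beta$. In both cases the walk from $y$ returns to $y$, giving $0=q(y,y)>\rho$, a contradiction.
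\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\gamma\in(0,1]$ satisfy $\gamma\le\max_a\alpha_a$; the value $\gamma=k/m$ always does. If $\gamma\le\varphi^{-2}$, run \textsc{ThresholdCopeland} with $\theta=\gamma$. Otherwise run \textsc{CertifiedWinner} with $\lambda=\max\{\psi,\sqrt{3-\gamma}\}$, which is at most $\varphi$ because $3-\varphi^{-2}=\varphi^2$. By Theorems~\ref{thm:short} and~\ref{thm:long}, the distortion is at most $F(\gamma)$. Once the numbers $\alpha_a$ and $q(a,b)$ are tallied, either mechanism needs $O(m^4)$ comparisons.
\end{proof}

\section{Lower Bounds}

We describe elections by giving the \emph{mass} (fraction of voters) of each type of ballot, with two conventions. First, masses may be irrational. Our bounds are continuous in the masses, so rational approximations give the same bound on the supremum $D(m,k)$. Second, ballots may be longer than $k$. Cutting them to length $k$ only enlarges the set of consistent metrics.

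Write $R(w)=(\dist(w)-1)/2$. The next lemma is the biased-metric construction of~\cite{CR22}, in the form stated for top preferences in~\cite{SZ26}. We include its short proof.

\begin{lemma}\label{lem:biased}
Let $x:C\to[0,1]$ satisfy $x_o=0$ and $x_w=1$. Define
\[
\delta_i=\max\bigl(\{0\}\cup\{x_a-x_b:a\succ_i b\}\bigr),\qquad g_i=\min\{x_b:b=w\text{ or }w\succ_i b\}.
\]
Then $R(w)\ge\E g/\E\delta$.
\end{lemma}

\begin{proof}
Set $d(i,c)=\delta_i/2+\min\{x_b:b=c\text{ or }c\succ_i b\}$. These distances respect the ballots, and they satisfy $d(i,c)\ge\delta_i/2$ and $|d(i,c)-x_c|\le\delta_i/2$. So for all voters $i,j$ and candidates $c,c'$,
\[
d(i,c')+d(j,c')+d(j,c)\ge\frac{\delta_i}2+\frac{\delta_j}2+x_c-\frac{\delta_j}2\ge d(i,c).
\]
Hence shortest paths in the complete bipartite graph on $V\cup C$ extend $d$ to a pseudometric. In it, $d(i,o)=\delta_i/2$ and $d(i,w)=\delta_i/2+g_i$.
\end{proof}

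\begin{corollary}\label{cor:attacks}
Every candidate $w$ satisfies the following bounds.
\begin{enumerate}
\item[(A)] $R(w)\ge(1-\alpha_w)/\alpha_w$.
\item[(P)] Let $\emptyset\ne I\subseteq C\setminus\{w\}$. Suppose mass $p$ begins its ballot with all of $I$, in any order, and mass $p'$ has $w\succ c$ for some $c\in I$. Then $R(w)\ge(1-p')/(1-p)$.
\item[(H)] $R(w)\ge(2-\alpha_w-q(w,o))/(1+q(w,o))$ for every $o\ne w$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (A), let $x$ be $1$ at $w$ and $0$ elsewhere. A voter who omits $w$ has $\delta=0$ and $g=1$. For (P), let $x$ be $0$ on $I$ and $1$ elsewhere. Then $\delta=0$ on the mass $p$, and $g=1$ outside the mass $p'$. For (H), let $x_o=0$, $x_w=1$, and $x=1/2$ elsewhere. Then $2\delta\le1+\one[w\succ o]$ and $2g\ge2-\one[w\text{ listed}]-\one[w\succ o]$.
\end{proof}

\subsection{The Golden-Ratio Threshold}

Kempe's bound $D(m,k)\ge2m/k-1$ follows from (A). Place the candidates on a circle and let $m$ voters list the $m$ arcs of length $k$, so that every $\alpha_w$ equals $k/m$. Beyond the threshold there is a harder instance.

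\begin{proposition}\label{prop:threshold}
Let $2\le k<m<\varphi^2k$, and let $\lambda$ be the positive root of $(k-1)\lambda^2+\lambda=m-1$. Then $D(m,k)\ge1+2\lambda>2m/k-1$.
\end{proposition}

\begin{proof}
The polynomial $P(s)=(k-1)s^2+s-(m-1)$ increases for $s\ge0$. We have $P(1)\le0<k\varphi^2-m=P(\varphi)$, so $1\le\lambda<\varphi$. At $s=m/k-1\in(0,\varphi)$ we have $P(s)=(k-1)(s^2-s-1)<0$. So $\lambda>m/k-1$.

Let $\theta=1/(1+\lambda)$ and $\epsilon=1-\lambda(1-\theta)$, so that $0<\epsilon\le\theta\le1-\theta$. Partition $C$ into $\{o\}$, a set $S$ of size $k-1$, and a set $T$ of size $m-k$. Mass $\theta$ lists $o$ and then $S$. The remaining mass $1-\theta$ lists $k$-subsets of $S\cup T$, with each member of $S$ listed by mass $\epsilon$ of these voters and each member of $T$ by mass $\theta$. This is possible because $P(\lambda)=0$ is equivalent to
\[
(k-1)\epsilon+(m-k)\theta=k(1-\theta),
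\]
and every vector in $[0,1]^{m-1}$ with sum $k$ is a convex combination of indicators of $k$-sets.

Now (A) gives $R\ge(1-\theta)/\theta=\lambda$ on $\{o\}\cup T$. On $S$, (P) with $I=\{o\}$ gives $R\ge(1-\epsilon)/(1-\theta)=\lambda$.
\end{proof}

For $(m,k)=(5,2)$ this recovers the lower bound $\sqrt{17}$ of~\cite{SZ26}.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The case $k=1$ is known~\cite{ABP15,Kem20b}. For $k\le m/\varphi^2$, Theorem~\ref{thm:upper} matches Kempe's bound. For $k\ge2$ and $m/\varphi^2<k<m$, apply Proposition~\ref{prop:threshold}. Finally, $D(m,m)=3>1$.
\end{proof}

\subsection{Beyond the Threshold}

We use $\beta$ and $\eta$ from \eqref{eq:params}; recall that $(1-\eta)/(1-\beta)=\lambda$. A \emph{block} is a set of candidates with a cyclic order. A group of voters \emph{lists $f\cdot T$}, for a block $T$ and $f\in[0,1]$, if it splits evenly among the $|T|$ starting points and each voter lists $\lceil f|T|\rceil$ consecutive members of $T$ from her starting point. We write $T$ for $1\cdot T$.

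Suppose a block $T$ is only ever listed in this way, and let $o$ be the predecessor of $w$ in $T$. Only voters who start at $w$ can have $w\succ o$, so $q(w,o)\le1/|T|$. By (H),
\begin{equation}\label{eq:block}
\alpha_w\le\beta+O(1/|T|)\implies R(w)\ge\lambda-O(1/|T|).
\end{equation}

\begin{proposition}\label{prop:chain}
For $k<m$ we have $D(m,k)\ge1+2\psi-O(1/(m-k))$.
\end{proposition}

\begin{proof}
Take $\lambda=\psi$ and $r=\lfloor(m-k)/2\rfloor$; we may assume $r\ge2$. The candidates are a block $I$ of size $r$ and $a_1,\dots,a_{m-r}$. A group $V_0$ of mass $\beta$ lists $I$ and then $a_1,\dots,a_{m-r}$. For $1\le\ell\le r$, a group $V_\ell$ lists $a_\ell,\dots,a_{m-r}$. The group $V_1$ has mass $\eta$, and $V_2,\dots,V_r$ share the remaining mass $\psi^2-2$ equally. Every ballot has length at least $k$.

The members of $I$ are handled by \eqref{eq:block}, and (P) gives $R(a_1)\ge(1-\eta)/(1-\beta)=\psi$. For $w=a_j$ with $j\ge2$, apply Lemma~\ref{lem:biased} with
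\[
x=0\text{ at }a_{j-1},\qquad x=\tfrac12\text{ on }I\cup\{a_1,\dots,a_{j-2}\},\qquad x=1\text{ elsewhere}.
\]
Let $\alpha\ge\beta+\eta=3-\psi^2$ be the mass that lists $a_{j-1}$. Voters in $V_0$ have $\delta=1/2$ and $g=1$. Voters in $V_\ell$ with $1\le\ell<j$ have $\delta=g=1/2$. All other voters have $\delta\le1$, and they have $g=1$ unless they belong to $V_j$, which has mass $O(1/r)$ if it exists. Therefore $\E\delta\le1-\alpha/2$ and $\E g\ge1-\alpha/2+\beta/2-O(1/r)$. It follows that
\[
R(a_j)\ge1+\frac{\beta}{2-\alpha}-O(1/r)\ge1+\frac{2-\psi}{\psi^2-1}-O(1/r)=\psi-O(1/r),
\]
since $(\psi-1)(\psi^2-1)=2-\psi$.
\end{proof}

\begin{proposition}\label{prop:middle}
For every $\lambda\in[\psi,\varphi)$ there is a number $\Gamma(\lambda)>3-\lambda^2-0.07$ such that $\liminf D(m,k)\ge1+2\lambda$ whenever $m\to\infty$ and $k/m\to\gamma<\Gamma(\lambda)$. Moreover, $\Gamma(\lambda)=3-\lambda^2$ for $3/2\le\lambda\le\sqrt{5/2}$, and $\Gamma(\lambda)\ge2\lambda-\lambda^2$ for $\lambda<3/2$.
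\end{proposition}

\begin{proof}
We use two blocks $I_1,I_2$ of size $\lfloor\sqrt m\rfloor$ and divide the other candidates among large blocks $T_j$. A block of \emph{share} $\sigma$ has size $\sigma m+o(m)$. Each election has three groups of voters, shown below with each ballot read from left to right.
\[
\begin{array}{lll}
\toprule
\text{Case}&\text{Mass}&\text{Ballot}\\
\midrule
\text{I: }3/2\le\lambda\le\sqrt{5/2}&\beta&I_1,\ T_1,\ (2\Gamma-1)\cdot T_2\\
&\beta&I_2,\ T_2,\ (2\Gamma-1)\cdot T_1\\
&1-2\beta&\Gamma\cdot T_1,\ \Gamma\cdot T_2\\
\midrule
\text{II: }\psi\le\lambda<3/2&1-\beta&I_1,\ T_1,\ (1-\beta)\cdot T_2\\
&1-\beta&I_2,\ T_2,\ (1-\xi)\cdot T_1\\
&2\beta-1&I_1,\ I_2,\ T_1,\ T_2\\
\midrule
\text{III: }\sqrt{5/2}<\lambda<\varphi&\beta&I_1,\ T_1,\ \kappa\cdot T_0\\
&\beta&I_2,\ T_2,\ \kappa\cdot T_0\\
&\omega&T_0,\ (\eta/\omega)\cdot T_1,\ (\eta/\omega)\cdot T_2\\
\bottomrule
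\end{array}
\]
In every case $I_1$ and $I_2$ are each listed by mass $\beta$, so \eqref{eq:block} covers their members. It remains to choose the parameters so that every ballot has length at least $\Gamma m-o(m)$ and every member of a large block has $R\ge\lambda-o(1)$. Below we suppress $o(1)$ terms.

\paragraph{Case I.} Let $\Gamma=\beta+\eta\in[1/2,3/4]$, and give $T_1$ and $T_2$ share $1/2$ each. Every ballot has length $\Gamma m$. For $w\in T_j$, apply (P) with $I=I_j$. Here $p=\beta$ and $p'=\beta(2\Gamma-1)+(1-2\beta)\Gamma=\eta$, so $R(w)\ge\lambda$.

\paragraph{Case II.} Let $\xi=(\lambda^2-2)/(\lambda-1)$, so $0<\xi<1/2<\beta$. Give $T_1$ share $\beta/(\xi+\beta)$ and $T_2$ share $\xi/(\xi+\beta)$. The first two groups then have ballots of length $\Gamma m$, where $\Gamma=1-\xi\beta/(\xi+\beta)$, and the third lists everyone. Since $\xi(1-\beta)=\lambda^2-2$,
\[
3-\lambda^2-\Gamma=\frac{\xi\bigl(\beta^2-\xi(1-\beta)\bigr)}{\xi+\beta}=\frac{\xi(6-4\lambda)}{\xi+\beta}\le3-2\lambda<0.07.
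\]
For $w\in T_1$, apply (P) with $I=I_1$, $p=\beta$ and $p'=(1-\beta)(1-\xi)=\eta$, which gives $R(w)\ge\lambda$. For $w\in T_2$, apply it with $I=I_2$, $p=1-\beta$ and $p'=(1-\beta)^2$, which gives $R(w)\ge2-\beta=\lambda$.

\paragraph{Case III.} Let $\omega=1-2\beta$ and $\kappa=(3\beta-1)/(2\beta)\in(0,1)$. In this range $\beta+\eta<1/2$, that is, $2\eta<\omega$. Hence
\[
\sigma=\frac{(1-\beta)\omega}{\omega-2\beta\eta}
\]
lies in $(1/2,1)$. Give $T_1$ and $T_2$ share $\sigma/2$ each, and $T_0$ share $1-\sigma$. Each member of $T_0$ is listed by mass $2\beta\kappa+\omega=\beta$, so \eqref{eq:block} applies. For $w\in T_j$ with $j\in\{1,2\}$, apply (P) with $I=I_j$, $p=\beta$ and $p'=\eta$.

Our choice of $\sigma$ makes $\sigma/2+(1-\sigma)\kappa=1-\sigma+\sigma\eta/\omega$, so all ballots have the same length $\Gamma m$. Averaging $\alpha_w$ over the candidates gives $\Gamma=\beta+\sigma\eta$. Since $\eta<0.09$, we have $3-\lambda^2-\Gamma=(1-\sigma)\eta<0.07$.
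\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Theorem~\ref{thm:upper} gives $\limsup D(m,k)\le F(\gamma)$. For $\gamma\ge3-\psi^2$, Proposition~\ref{prop:chain} gives the matching lower bound.

For $\gamma\in[1/2,3/4]$, apply Proposition~\ref{prop:middle} with $\lambda$ increasing to $\sqrt{3-\gamma}$. If $\gamma<3/4$, then eventually $\Gamma(\lambda)=3-\lambda^2>\gamma$. If $\gamma=3/4$, then $\Gamma(\lambda)\ge1-(\lambda-1)^2>3/4$.

For the remaining $\gamma$, take $\lambda=\max\{\psi,\sqrt{2.93-\gamma}\}$. Proposition~\ref{prop:chain} or Proposition~\ref{prop:middle} gives $\liminf D(m,k)\ge1+2\lambda$, and
\[
F(\gamma)-(1+2\lambda)=\frac{2(3-\gamma-\lambda^2)}{\sqrt{3-\gamma}+\lambda}\le\frac{0.07}{\psi}<0.05.\qedhere
\]
\end{proof}

Our upper bounds use the ratio $k/m$ only to find one candidate who is listed often. Under that hypothesis alone, $F$ is optimal everywhere.

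\begin{proposition}\label{prop:share}
Let $\gamma\in(0,1]$. Over all $m$, all $k$, and all elections with $\max_a\alpha_a\ge\gamma$, the supremum of $\min_w\dist(w)$ is exactly $F(\gamma)$.
\end{proposition}

\begin{proof}
The upper bound was shown in the proof of Theorem~\ref{thm:upper}. For $\gamma\le\varphi^{-2}$, use Kempe's instance with $k/m$ decreasing to $\gamma$. For $\gamma\ge3-\psi^2$, use the election of Proposition~\ref{prop:chain} with $k=2r$, $m=4r$ and $r\to\infty$. There, every voter has $a_r$ among her first $k$ entries.

Otherwise let $\lambda=\sqrt{3-\gamma}$. Mass $\beta$ lists a large block $I$ followed by a candidate $z$, mass $\eta$ begins with $z$, and the remaining ballots begin empty. Fill every ballot to length $k=|I|+1$ with evenly distributed arcs of a much larger block $T$. Then $\alpha_z=\gamma$, and we round the masses so that $\alpha_z$ does not decrease. We get $R\ge\lambda-o(1)$ on $I$ by \eqref{eq:block}, at $z$ by (P), and on $T$ by (A).
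\end{proof}

\subsection{Two Conjectures}\label{sec:conj}

Anagnostides et al.\ conjectured that, under $k$-top preferences, some candidate's integral domination graph has a perfect matching on at least a $k/m$ fraction of the voters. They showed that this would imply $D(m,k)\le4m/k-1$ (Conjecture~4.6 and Proposition~4.7 in the arXiv version of~\cite{AFP22}). Here the graph is formed from the reported comparisons, as the implication requires.

\begin{proposition}
If $k\le m-2$, then $D(m,k)\ge17/5$. In particular, the conjecture fails for $k=m-2$ and every $m\ge23$.
\end{proposition}

\begin{proof}
Let $C=\{a,b\}\cup T$ with $|T|=m-2$. Of $91$ voters, $41$ list $a,b,T$; another $31$ list $b,T$; and $19$ list only $T$. By (A), $R(a)\ge50/41$. By (P) with $I=\{a\}$, $R(b)\ge60/50$. By (P) with $I=\{b\}$, $R(w)\ge72/60$ for all $w\in T$. So every candidate has $R\ge6/5$. Finally, $4m/(m-2)-1<17/5$ for $m\ge23$.
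\end{proof}

Sun and Zhu~\cite{SZ26} conjectured that, also for $k>2$, the worst-case value $D(m,k)$ is determined by their \emph{polar} metrics. These give exactly the bounds (A) and (P) with $|I|=1$. Theorem~\ref{thm:exact} confirms this for $k\le m/\varphi^2$. In view of Proposition~\ref{prop:chain}, the next statement refutes it when $k\ge2m/3$ and $m-k$ is large.

\begin{proposition}
If $k\ge2m/3$, every election has a candidate whose distortion under polar metrics is at most $11/3$.
\end{proposition}

\begin{proof}
Let $p_c$ be the mass that ranks $c$ first. Suppose the claim fails. Then every $w$ with $\alpha_w\ge3/7$ has some $c\ne w$ with $1-q(w,c)>\frac43(1-p_c)$.

Apply this to a candidate $z$ with $\alpha_z\ge2/3$. The resulting $c$ has $p_c>1/4$ and $\alpha_c\ge\alpha_z-q(z,c)>1-\frac43p_c$. Since also $\alpha_c\ge p_c$, we get $\alpha_c\ge3/7$. Applying it to $c$ gives $c'$ with $\frac43(1-p_{c'})<1-p_c<3/4$, so $p_{c'}>7/16>3/7$. Applying it to $c'$ gives $c''$ with $1-p_{c'}>\frac43(1-p_{c''})\ge\frac43p_{c'}$. Thus $p_{c'}<3/7$, a contradiction.
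\end{proof}

\section{Open Problems}

The main remaining question is the limiting value of $D(m,k)$ when $k/m$ tends to a point of $(\varphi^{-2},1/2)$ or $(3/4,3-\psi^2)$. By Proposition~\ref{prop:share}, a better upper bound there must use more than the existence of one frequently listed candidate. A natural attempt is to weight the voters, since ballots of equal length supply such a candidate under every weighting. Above the golden-ratio threshold it would also be interesting to know exact values for finite $m$. In particular, we have only shown that $D(m,m-2)$ lies between $3.4$ and $1+2\psi$ for large $m$.

\end{document}
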